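\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\def\Hs{{\mathcal H}}
\def\T{{\mathcal T}}
\def\Y{{\mathcal Y}}
\def\bi{{\mathbf i}}
\def\bx{{\mathbf x}}
\def\rr{{\mathsf r}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Bohr--Sommerfeld groupoids and\\ non standard quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonechi, Ciccoli, Qiu and Tarlini attached a groupoid of Bohr--Sommerfeld leaves to the covariant Poisson structures $\pi_t$ on $\C P_n$, and conjectured that for $0<t<1$ its $C^*$-algebra is that of the non standard quantum projective space. We prove this as a special case of a theorem on all flag manifolds of $U(N)$, realized as conjugacy classes of invertible hermitian matrices of signature $(p,m)$.

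We compute the Bohr--Sommerfeld groupoid of the Gelfand--Tsetlin system on the symplectic groupoid, over the largest set of units where it exists. Its $C^*$-algebra is an explicit essential ideal of the quantum flag manifold, and is the whole algebra exactly when $\min(p,m)=1$. We also show that for $0<t<1$ the projective spaces are the only irreducible compact hermitian symmetric spaces whose bihamiltonian model polarizes the symplectic groupoid.
\end{abstract}

\section{Introduction}

A polarization of a symplectic groupoid that respects the multiplication should produce an algebra quantizing the Poisson manifold of units \cite{Haw}. Bonechi, Ciccoli, Qiu and Tarlini \cite{BCQT} observed that such a polarization may be very singular. It can be given by an integrable model, as long as the leaves form a groupoid and the Bohr--Sommerfeld (BS) leaves carry a Haar system. Their main theorem computes the BS groupoid for the pencil $\pi_t$, $t\in[0,1]$, of covariant Poisson structures on $\C P_n$ and shows that it is \'etale.

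The test of this procedure is whether it returns the $C^*$-algebras known from quantum groups. For the standard structures $t=0,1$, and for $n=1$, this follows from Sheu's work \cite{Sheu}. It is conjectured in \cite{BCQT} that the same holds for the non standard spaces $\C P_{n,q,t}$ of \cite{DN}, for all $n$ and $0<t<1$, and for their maximal Poisson submanifolds $P_k(t)$. Ciccoli and Sheu \cite{CS} returned to the problem, gave a direct treatment of $n=1$ and left $n>1$ open. Recent graph and groupoid models for flag manifolds (see \cite{DZ,SY}) concern the standard structures.

A second question of \cite{BCQT} is whether the construction extends to the other compact hermitian symmetric spaces. For Grassmannians the bihamiltonian system was identified in \cite{BQT} with the Gelfand--Tsetlin system. Bonechi \cite{Bon} lifted such systems to the symplectic groupoid, and asked whether the fibres are lagrangian and admit BS leaves.

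We study both questions on the manifold $M_\lambda$ of hermitian $N\times N$ matrices with a given spectrum $\lambda$, made of $p\geq1$ positive and $m=N-p\geq1$ negative numbers. Every flag manifold of $U(N)$ arises in this way, and $\lambda=(t,t-1,\ldots,t-1)$ gives $(\C P_n,\pi_t)$. The quantum counterpart $A_\lambda$ is the $C^*$-algebra of a central quotient of the reflection equation algebra, studied by De Commer and Moore \cite{DCM}.

Let $M_\lambda^\circ$ be the dense open set of matrices whose upper left corners all have corank at most one. Theorem \ref{bs} extends the main theorem of \cite{BCQT}, for $0<t<1$, to every $M_\lambda$. Over $M_\lambda^\circ$ the Gelfand--Tsetlin model is multiplicative, and its BS groupoid $\G_F^{bs}$ is explicit and \'etale. No unit outside $M_\lambda^\circ$ lies on a BS leaf (Proposition \ref{nonisotropic}).

Our main result, Theorem \ref{main}, identifies $C^*(\G_F^{bs})$ with the ideal of $A_\lambda$ that corresponds to $M^\circ_\lambda$. In particular
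$$
A_\lambda\simeq C^*(\G_F^{bs})\qquad\text{if }\min(p,m)=1 .
$$
This covers projective spaces, full flag manifolds and every flag manifold with a step of dimension one. The conjectures on $\C P_{n,q,t}$ and $P_k(t)$ follow (Corollary \ref{conjecture}). The condition on the signature is sharp: for $p,m\geq 2$ no Hausdorff \'etale groupoid over the joint spectrum of the quantum hamiltonians presents $A_\lambda$. Finally, Proposition \ref{hermitian} shows that for $0<t<1$ the bihamiltonian model has non isotropic leaves on every irreducible compact hermitian symmetric space other than $\C P_n$. Whether an unrelated polarization gives the whole algebra in those cases is not decided here.

Several tools come from the case of definite matrices. The Gelfand--Tsetlin system is due to Guillemin and Sternberg \cite{GS}, and its logarithmic version to Flaschka and Ratiu (see \cite{AM}). Its fibres are described in \cite{BMZ,CKO}. The use of spectral projections of a generating matrix to compute matrix elements is the method of characteristic identities \cite{GLB}. In the indefinite case we rely on the existence and faithfulness of the highest weight representations of \cite{DCM}, where Gelfand--Tsetlin bases also appear.

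Section 2 recalls the framework. Section 3 describes $M_\lambda$ and its symplectic groupoid, and Section 4 computes the BS groupoid. In Section 5 we find the matrix elements of all generators of $A_\lambda$, and in Section 6 we compare the two quantizations. Section 7 deals with hermitian symmetric spaces. An appendix proves the identities for quantum characteristic polynomials.

\medskip
\noindent{\bf Notations}. Source and target maps are $l$ and $r$. We fix $\hbar>0$ and put $Q=q^2=e^{-\hbar}$ with $q>0$. We identify $\C^k$ with the span of $e_1,\ldots,e_k$ in $\C^N$, and $1_k$ is the projection onto it. The upper left $k\times k$ corner of a matrix $z$ is $z_k$. Hermitian matrices of size $k$ are extended by zero, unitary ones by the identity.

\section{Bohr--Sommerfeld leaves and convolution algebras}\label{framework}

Let $(\G,\Omega)$ be the source simply connected (ssc) symplectic groupoid of a Poisson manifold, with $l$ Poisson and $r$ anti-Poisson. An {\it integrable model} is a family $F$ of $\frac12\dim\G$ smooth functions in involution, independent on a dense open set. Its {\it leaves} are the connected components of the level sets. Following \cite{BCQT}, it is {\it multiplicative} if the leaves form a topological groupoid $\G_F$ such that $\G\to\G_F$ is a morphism. As in that paper, $\G_F$ will be topologized by the values of the action variables.

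If the periods of $\Omega$ lie in $2\pi\hbar\Z$, there is a prequantum line bundle, unique when $\G$ is simply connected. A leaf is {\it Bohr--Sommerfeld} if all its loops have trivial holonomy. Stokes' theorem has two consequences. First, a leaf containing a surface on which $\Omega\neq0$ is not BS. Second, suppose that $f$ has a $2\pi$-periodic flow on a connected open set containing a fixed point $\gamma_0$. Then the holonomy along the orbit of $\gamma$ is, up to a universal sign in the exponent,
\begin{equation}\label{holonomy}
\exp\big(2\pi i\,(f(\gamma)-f(\gamma_0))/\hbar\big).
\end{equation}

We use the following standard facts on a Hausdorff \'etale groupoid $\T$ \cite{Ren,Exel}. Restriction to the units is a conditional expectation onto $C_0(\T_0)$, also in the presence of a twist. If $\T$ has a continuous $\Z^d$-valued cocycle vanishing only on the units, it comes from a partial action of $\Z^d$, and its full and reduced $C^*$-algebras agree. In that case, if $\Y\subset\T_0$ is dense, invariant and has trivial isotropy, the representation of $C^*(\T)$ on $\ell^2(\Y)$ given by
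\begin{equation}\label{regular}
f\,|\mu\rangle=\sum_{r(\gamma)=\mu}f(\gamma)\,|l(\gamma)\rangle
\end{equation}
is faithful.

\section{Covariant Poisson structures on flag manifolds}

Let $B$ be the group of upper triangular matrices with positive diagonal, so that $\mathfrak{gl}(N,\C)=\mathfrak u(N)\oplus\mathfrak b$, with projections $p_{\mathfrak u}$ and $p_{\mathfrak b}$. The group $GL(N,\C)$ acts on hermitian matrices by $z\cdot g=g^*zg$, and its Lie algebra by $z\cdot Y=Y^*z+zY$. We write $U(z)$ for the stabilizer of $z$. A hermitian matrix $\xi$ is regarded as the covector $\Tr(\xi\,dz)$. Since $z\cdot(i\xi z)=0$, we can define
\begin{equation}\label{poisson}
\beta_z(\xi)=p_{\mathfrak b}(i\xi z),\qquad \pi(\xi)=z\cdot\beta_z(\xi)=[p_{\mathfrak u}(i\xi z),z].
\end{equation}
This is the Semenov-Tian-Shansky Poisson structure \cite{STS,LY}. It is tangent to conjugacy classes and covariant under the standard Poisson--Lie group $U(N)$. We fix
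$$
\lambda_1\geq\ldots\geq\lambda_p>0>\lambda_{p+1}\geq\ldots\geq\lambda_N,\qquad p\geq1,\quad m=N-p\geq1,
$$
and let $M_\lambda$ be the conjugacy class of $\Lambda=\diag(\lambda)$.

Suppose that $\lambda$ takes only the values $t$ and $t-1$, with $0<t<1$. Then $z=P-1+t$ for a projection $P$ of rank $p$, and
$$
\pi(\xi)=[p_{\mathfrak u}(i\xi(P-1)),P]+t\,[i\xi,P].
$$
The first term is covariant and vanishes at $P=1_p$, so it is the Bruhat structure. The second is $t$ times the Kirillov structure. Thus $\pi$ is the pencil $\pi_t$ on the Grassmannian. For $p=1$ the only non constant eigenvalue of $z_k$ is $c_k-1+t$, where $c_k=\Tr P_k$ are the hamiltonians of \cite{BCQT}.

\begin{lemma}\label{groupoid}
The ssc symplectic groupoid of $(M_\lambda,\pi)$ is the restricted action groupoid
$$
\G=\{(z,b)\in M_\lambda\times B\ |\ z\cdot b\in M_\lambda\},\qquad l(z,b)=z,\quad r(z,b)=z\cdot b .
$$
If $z'=z\cdot b$, the tangent vector $(0,b\,\beta_{z'}(\xi))$ at $(z,b)$ is $\Omega$-dual to $-r^*\xi$.
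\end{lemma}
\begin{proof}
The $GL(N,\C)$-orbit of an invertible hermitian matrix is open. Hence $M_\lambda$ is transverse to the $B$-orbits, and $\G$ is a Lie groupoid whose algebroid has rank $\dim M_\lambda$. We have $\beta_z(\xi)=0$ exactly when $[\xi,z]=0$, that is, when $\xi$ is conormal to $M_\lambda$. So $\beta$ is a vector bundle isomorphism from $T^*M_\lambda$ onto this algebroid, and it respects anchors. On the dense open set where all corners are invertible $B$ acts freely. The anchor is injective there, so $\beta$ respects brackets.

The Iwasawa decomposition identifies $l^{-1}(z)$ with $U(z)/(U(z)\cap U(N))$. Here $U(z)\simeq U(p,m)$, and the subgroup is connected and contains a maximal compact torus. So the quotient is connected and simply connected, and $\G$ is the ssc symplectic groupoid \cite{MX}. Over the dense set above, $\G$ is a union of pair groupoids of open symplectic leaves. There the last assertion follows from (\ref{poisson}), and it extends by continuity.
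\end{proof}

\begin{lemma}\label{rotation}
Let $A$ be a hermitian $k\times k$ matrix that commutes with $z_k$ and vanishes on $\ker z_k$. Let $W$ be the upper right $k\times(N-k)$ block of $z$, invert $z_k$ on its range, and put
$$
\xi=Az_k^{-1},\qquad b_A(\theta)=\begin{pmatrix}1&(e^{i\theta A}-1)z_k^{-1}W\\0&1\end{pmatrix}.
$$
Then $\dot b_A(0)=\beta_z(\xi)$ and $z\cdot b_A(\theta)=e^{i\theta A}ze^{-i\theta A}$. The spectra of the corners of this matrix do not depend on $\theta$.
\end{lemma}
\begin{proof}
We have $b_A(\theta)e^{i\theta A}=e^{i\theta\xi z}\in U(z)$. Corners of size at most $k$ are unchanged, and the others are conjugated.
\end{proof}

We call the curve $(z,b\,b_A(\theta))$, with $b_A$ formed at $z\cdot b$, a {\it target rotation}. Conjugating with the groupoid inversion gives {\it source rotations}. If $A$ is the spectral projection for a set of nonzero eigenvalues of the corner, then $\xi=df$, where $f$ is the sum of the logarithms of their moduli. The target rotation is then the flow of $-r^*f$, and it is $2\pi$-periodic.

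Taking $A=1_k$ on the open leaves and using density, we see that conjugation of $(z,b)$ by $e^{i\theta1_k}$ is the flow of the cocycle
$$
\eta_k(z,b)=-2\log\det b_k ,
$$
which extends $l^*\log|\det z_k|-r^*\log|\det z_k|$.

\section{The quantization of $(M_\lambda,\pi)$}

\subsection{The multiplicative integrable model}

Let $\mu^k_1\geq\ldots\geq\mu^k_k$ be the eigenvalues of $z_k$. They form a {\it pattern}, that is, a point of the polytope
$$
\Delta=\{(\mu^k_i)_{1\leq i\leq k\leq N}\ |\ \mu^N=\lambda,\ \ \mu^{k+1}_i\geq\mu^k_i\geq\mu^{k+1}_{i+1}\}.
$$
If $z_{k+1}$ is obtained by bordering $z_k$ with a column $w$ and a diagonal entry $d$, its spectrum is $\mu^{k+1}$ exactly when
\begin{equation}\label{border}
u-d-w^*(u-z_k)^{-1}w=\prod_j(u-\mu^{k+1}_j)\Big/\prod_j(u-\mu^k_j).
\end{equation}
This prescribes $d$ and the norms of the components of $w$ in the eigenspaces of $z_k$. So $w$ ranges over a nonempty product of odd dimensional spheres and points. In particular $\mu:M_\lambda\to\Delta$ is onto, with connected fibres.

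For $k<N$, remove from $\det(u-z_k)$ the factors $u-\mu^k_i$ that are constant on $\Delta$, and let $d_k$ be the remaining degree. Then $\sum d_k=\frac12\dim M_\lambda$ \cite{GS}. Let $F$ consist, for each $k<N$, of the pullbacks by $l$ of the $d_k$ non leading coefficients, the pullbacks by $r$ of these except the constant term, and $\eta_k$. The two constant terms differ by the factor $e^{-\eta_k}$, so $F$ has the same level sets as $(l^*\mu,r^*\mu,\eta)$. By Lemma \ref{rotation}, applied over the open leaves, $F$ is an integrable model.

The same rotations have action variables $\mu^k_i$ for the Kirillov structure and $\log|\mu^k_i|$ for $\pi$. The ratio of the two Liouville measures is therefore proportional to $\prod_k|\det z_k|$. Hence the modular function of the invariant volume is $\sum_k\eta_k$ up to sign, and it is a function of $F$.

Let $\Delta^\circ$ be the set of patterns with at most one zero in each row, and put $M_\lambda^\circ=\mu^{-1}(\Delta^\circ)$. Since $\ker z_k$ is totally isotropic for $z$, we have $\Delta^\circ=\Delta$ if $\min(p,m)=1$. The corners of $z$ and $z\cdot b$ have the same signatures, so $M^\circ_\lambda$ is invariant. On $\G^\circ=\G|_{M_\lambda^\circ}$ define $h=(h^k_i)$ by
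$$
\mu^k_i(z\cdot b)=e^{-h^k_i}\mu^k_i(z),\qquad \sum_ih^k_i=\eta_k .
$$
The second equation determines the component at a zero entry. So $h$ is a continuous cocycle, and on $\G^\circ$ the level sets of $F$ are those of $(l^*\mu,h)$.

\begin{proposition}\label{model}
The image of $(l^*\mu,h)$ is the groupoid
$$
\G_F=\{(\mu,h)\ |\ \mu\in\Delta^\circ,\ e^{-h}\mu\in\Delta^\circ,\ \ \mu^k_i=\mu^{k+1}_j=0\Rightarrow h^k_i=h^{k+1}_j\},
$$
with $l(\mu,h)=\mu$, $r(\mu,h)=e^{-h}\mu$ and product given by adding the $h$'s. Every fibre $L$ is a connected isotropic submanifold. The group $H_1(L,\Z)$ is generated by the orbits of the $\eta_k$ and by the source and target rotations of simple nonzero eigenvalues. In particular $F$ is multiplicative on $\G^\circ$.
\end{proposition}
\begin{proof}
Put $z'=z\cdot b$. Let $(w,d)$, $(w',d')$ and $(a,\tau)$ be the last columns of $z_{k+1}$, $z'_{k+1}$ and $b_{k+1}$. Then
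\begin{equation}\label{step}
w'=b_k^*(z_ka+\tau w),\qquad d'=a^*z_ka+2\tau\re(w^*a)+\tau^2d .
\end{equation}
Suppose that $z_k$ has corank one. Choose unit null vectors $v$ of $z_k$ and $v'$ of $z_k'$ with $b_kv'=\sigma v$, $\sigma>0$. Write $\det'$ for the product of the nonzero eigenvalues. The adjugate of $z_k$ is $(\det'z_k)vv^*$, which gives
\begin{equation}\label{detprime}
{\det}'z_k'=\sigma^{-2}(\det b_k)^2\,{\det}'z_k,\qquad \det z_{k+1}=-|v^*w|^2\,{\det}'z_k .
\end{equation}
By the first formula, the component of $h$ at the zero of row $k$ is $-2\log\sigma$. By the second, if $z_{k+1}$ is singular too then $v$ is also its null vector, and $\sigma$ is the same for both rows. So the image lies in $\G_F$.

Now fix $(\mu,h)\in\G_F$. Let $L_k$ be the set of pairs $(z_k,b_k)$ realizing its first $k$ rows, so that $L_1$ is a point and $L_N=L$. We describe the fibre of $L_{k+1}\to L_k$. The numbers $\tau,d,d'$ are prescribed, $w$ and $w'$ range over products of spheres $S$ and $S'$, and $a$ must solve (\ref{step}).

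\begin{itemize}
\item[$a$)] {\it $z_k$ is invertible.} The first equation determines $a$. The second then holds because $z_{k+1}\cdot b_{k+1}$ has the prescribed determinant. The fibre is $S\times S'$.
\item[$b$)] {\it $z_k$ is singular and $z_{k+1}$ is invertible.} The first equation is solvable exactly when $v'^*w'=\tau\sigma\,v^*w$, and it determines $a$ modulo $\C v$. By (\ref{detprime}) the two sides have the same nonzero modulus, so this condition identifies the circle factors of $S$ and $S'$ belonging to the eigenvalue zero. The second equation cuts out a real line in $a+\C v$. The fibre is an affine $\R$-bundle over $S\times_{S^1}S'$.
\item[$c$)] {\it Both are singular.} Now $v^*w=v'^*w'=0$, and the first equation determines $a$ modulo $\C v$. By (\ref{detprime}) and the constraint on $h$, the matrix $z_{k+1}\cdot b_{k+1}$ has the prescribed $\det'$. This is an affine function of the last diagonal entry, with slope $\det'z_k'\neq0$, so the second equation holds. The fibre is an affine $\C$-bundle over $S\times S'$.
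\end{itemize}

The eigenspaces of $z_k$ and $z_k'$ form vector bundles over $L_k$, so these fibrations are locally trivial. Hence $L$ is a nonempty connected manifold, and $H_1(L,\Z)$ is generated by lifts of the circle factors of the fibres. These belong to simple eigenvalues. For a nonzero eigenvalue a rotation provides a lift. The flow of $\eta_k$ fixes $(z_k,b_k)$ and multiplies $w,w'$ by $e^{i\theta}$, so it accounts for the remaining circle in case $b$).

For isotropy we span $TL$ by vectors that are $\Omega$-dual to covectors vanishing on $TL$. The sphere directions come from the flows of the $\eta_k$, which are constant on $L$, and from rotations. A rotation is dual, up to sign, to $l^*\xi$ or $r^*\xi$ with $\xi$ commuting with the relevant corner. This covector vanishes on $TL$ because the corner has constant spectrum.

For the affine directions take $y\in\C^{k+1}$ with $z'_{k+1}y\in\C e_{k+1}$, and put $\xi=v'y^*+yv'^*$. In case $b$) this means $y\in\C v'$. In case $c$) every multiple of $e_{k+1}$ occurs, and $z'v'\perp\C^{k+1}$. In both cases $\xi z'=v'(z'y)^*+y(z'v')^*$ is strictly upper triangular. So the curves $(z,be^{i\theta\xi z'})$ lie in $L$ and span the affine directions, and they are dual to $-r^*\xi$. Finally, $r$ sends each of our spanning vectors to some $z'\cdot Y$ with $Y$ upper triangular, and $\Tr(\xi\,(z'\cdot Y))=2\re\Tr(\xi z'Y)=0$. So $r^*\xi$ vanishes on $TL$.
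\end{proof}

\subsection{The Bohr--Sommerfeld groupoid}

Put
$$
\Gamma=\lambda_1Q^\Z\cup\{0\}\cup\lambda_NQ^\Z,
$$
and let $\Delta^\Z$ be the compact set of patterns with all entries in $\Gamma$.

\begin{theorem}\label{bs}
The groupoid $\G$ is simply connected, and it is prequantizable if and only if every $\lambda_i$ lies in $\Gamma$. In that case the BS leaves in $\G^\circ$ form the groupoid
$$
\G_F^{bs}=\{(\mu,h)\in\G_F\ |\ \mu\in\Delta^\Z,\ h^k_i\in\hbar\Z\}.
$$
It is \'etale, so the counting measures form a Haar system.
\end{theorem}
\begin{proof}
The description of $l^{-1}(z)$ in Lemma \ref{groupoid} makes $l$ a homogeneous fibre bundle. Its base and fibre are simply connected, and it has a lagrangian section. So $\G$ is simply connected, and the periods of $\Omega$ are those on $l^{-1}(\Lambda)$, which $r$ identifies with the open leaf through $\Lambda$.

The block diagonal matrices of type $(p,m)$ form a maximal compact subgroup of $U(\Lambda)$. Hence this leaf is homotopy equivalent to its block diagonal part, the orbit of $\Lambda$ under $U(p)\times U(m)$. The second homology of that orbit is generated by the spheres swept out from $\Lambda$ by $U(2)$ acting on $e_k,e_{k+1}$, for $k\neq p$. The function $\log|\det z_k|$ generates the rotation of such a sphere, so its area is $\pm2\pi\log(\lambda_k/\lambda_{k+1})$. This proves the first assertion.

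By Proposition \ref{model} the connection is flat on each leaf, and it suffices to test the generators listed there. The unit $\Lambda$ is fixed by the flow of $\eta_k$, so (\ref{holonomy}) gives the condition $\eta_k\in\hbar\Z$.

Next consider $f_i=\sum_{j\leq i}\log\mu^k_j$ on the open set $O\subset M_\lambda$ where $\mu^k_i>0$ and, if $i<k$, $\mu^k_i>\mu^k_{i+1}$. It is the preimage of a convex set under a proper map with connected fibres. So $O$ and $r^{-1}(O)$ are connected. If $O$ is nonempty, interlacing shows that it contains a diagonal matrix with
$$
z_k=\diag(\lambda_1,\ldots,\lambda_i,\lambda_{N-k+i+1},\ldots,\lambda_N).
$$
This unit is fixed by the flow of $r^*f_i$, and there $f_i\in i\log\lambda_1+\hbar\Z$. The rotation of a simple positive eigenvalue $\mu^k_i$ is homologous in the leaf to the difference of those of $f_i$ and $f_{i-1}$. By (\ref{holonomy}) its holonomy is trivial exactly when $r^*\mu^k_i\in\Gamma$. Negative eigenvalues and source rotations are treated in the same way.

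A multiple eigenvalue of $z_k$ is an eigenvalue of $z_{k-1}$, so every entry of a pattern equals a simple one. Thus a leaf is BS exactly when $\mu,e^{-h}\mu\in\Delta^\Z$ and all $\eta_k\in\hbar\Z$. This is the stated condition.

Finally let $(\mu,h)\in\G_F^{bs}$, and let $\nu\in\Delta^\Z$ be close to $\mu$. Then $\nu$ agrees with $\mu$ at the nonzero entries of $\mu$ and is small at the others. Small entries in adjacent rows are multiplied by the same factor, so $(\nu,h)\in\G_F^{bs}$. Hence $l$ is a local homeomorphism.
\end{proof}

\subsection{Corners of higher corank}

The restriction to $M^\circ_\lambda$ cannot be removed.

\begin{proposition}\label{nonisotropic}
If $z\notin M_\lambda^\circ$, the leaf of $F$ through the unit $z$ contains a surface on which $\Omega\neq0$. In particular it is not a BS leaf.
\end{proposition}
\begin{proof}
Let $k$ be minimal such that $V=\ker z_k$ has dimension at least two. Let $a<k$ be minimal such that $V\cap\C^a$ contains a vector $v\neq0$. The corner $z_{a-1}$ is invertible, for otherwise its null vector would span $\ker z_a=\C v$ by (\ref{detprime}). Let $j>k$ be minimal such that $\phi(x)=e_j^*zx$ is a nonzero form on $V$. It exists because $z$ is invertible.

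Conjugation by the unitary group of $V$ preserves $z_k$ and $\mu$, so it moves the unit $z$ inside its leaf. Since $\dim V\geq2$, we may assume that $\phi(v)\neq0$ and that $|\phi(g_sv)|$ has nonzero derivative at $s=0$, for a curve $g_s$ in this group with $g_0=1$. Put $z(s)=z\cdot g_s$. The vector $z(s)v=zg_sv$ is orthogonal to $\C^{j-1}$, and its $j$-th coordinate is $\phi(g_sv)$.

There is a unique $y_s\in\C^{a-1}+\C e_j$ with $z(s)y_s\perp\C^{a-1}$ and $y_s^*z(s)v=1$. For $\xi_s=vy_s^*+y_sv^*$, the matrix $\xi_sz(s)$ is upper triangular with diagonal $e_ae_a^*+e_je_j^*$. So $e^{i\theta\xi_sz(s)}\in U(z(s))$ is a unipotent matrix $b(s,\theta)\in B$ times a diagonal unitary. Therefore the surface $(z(s),b(s,\theta))$ lies in the leaf. By Lemma \ref{groupoid}, at the origin
$$
\pm\Omega(\partial_\theta,\partial_s)=\Tr(\xi_0\dot z)=2\re(y_0^*\dot zv)=2\frac d{ds}\log|\phi(g_sv)|\neq0 .
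$$
\end{proof}

\section{The quantum flag manifolds}

From now on $\lambda_i\in\Gamma$ for all $i$.

\subsection{The reflection equation algebra}

We use the conventions of \cite{DCM}. Put $\kappa=q^{-1}-q$ and define the self-adjoint braid operator $R$, for $i<j$, by
$$
R(e_i\otimes e_j)=e_j\otimes e_i,\quad R(e_j\otimes e_i)=e_i\otimes e_j+\kappa\,e_j\otimes e_i,\quad R(e_i\otimes e_i)=q^{-1}e_i\otimes e_i .
$$
It satisfies $R^2=1+\kappa R$. The $*$-algebra $\A_N$ is generated by the entries of an $N\times N$ matrix $Z=Z^*$, subject to the condition that $1\otimes Z$ commutes with $R(1\otimes Z)R$. By the braid relation there is a $*$-homomorphism
$$
\delta_N:\A_N\to M_N(\A_N),\qquad \delta_N(Z_{ij})=(e_i^*\otimes1)R(1\otimes Z)R(e_j\otimes1),
$$
and the defining relation says that its image commutes with $Z$.

Let $w_k$ be the column $(Z_{i,k+1})_{i\leq k}$ and write $e=e_{k+1}$. Decompose $(\C^{k+1})^{\otimes2}$ into $\C^k\otimes\C^k$, $\C^k\otimes e$, $e\otimes\C^k$ and $\C\,e\otimes e$. The first two block rows of $R(1\otimes Z_{k+1})R$ are
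$$
\begin{pmatrix}R(1\otimes Z_k)R&0&R(1\otimes w_k)&0\\0&Z_k&\kappa Z_k&q^{-1}w_k\end{pmatrix}.
$$
From this and the commutation with $1\otimes Z_{k+1}$ we read off that $Z_k$ satisfies the relations of $\A_k$, and that for $f\in\A_k$ and $i\leq k$
\begin{gather}
\delta_{k+1}(f)=\diag(\delta_k(f),f),\qquad w_kf=\delta_k(f)w_k,\label{block1}\\
e^*\delta_{k+1}(Z_{i,k+1})=e_i^*(\kappa Z_k,\ q^{-1}w_k),\qquad R(1\otimes w_k)w_k=q^{-1}(1\otimes w_k)w_k.\label{block2}
\end{gather}

Number the factors of a tensor power of $\C^k$ from the right, and let $R_j$ act on the factors $j,j+1$. Let $X_1$ be $Z_k$ acting on the first factor, and put $X_{j+1}=R_jX_jR_j$. As in an affine Hecke algebra, the $X_j$ commute, $R_j$ commutes with $X_i$ for $i\neq j,j+1$, and $R_j$ commutes with symmetric functions of $X_j,X_{j+1}$. The joint $(-q)$-eigenspace of the $R_j$ in $(\C^k)^{\otimes k}$ is spanned by the unit vector $\epsilon_k$ proportional to $\sum_\sigma(-q)^{{\rm inv}(\sigma)}e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(k)}$. So we can define $\chi_0=1$ and $\chi_k(u)\in\A_k[u]$ by
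$$
(u-X_1)\cdots(u-X_k)\,\epsilon_k=\epsilon_k\,\chi_k(u).
$$
This is the quantum characteristic polynomial. It has self-adjoint coefficients and satisfies the Cayley--Hamilton identity $\chi_k(Z_k)=0$ \cite{NT,PS}. Its coefficients generate the invariants of the coaction $Z_k\mapsto U^*Z_kU$ of $U_q(k)$ (see \cite{JW,DCM}).

The following identities are of a familiar kind \cite{NT}. We prove them in the Appendix, since the exact powers of $Q$ matter.

\begin{lemma}\label{chi}
The coefficients of $\chi_k$ are central in $\A_k$, and
\begin{gather}
\delta_k(\chi_k(u))\,(u-Z_k)=\chi_k(u)\,(u-Q^{-1}Z_k),\label{shift}\\
\chi_{k+1}(u)\ e_{k+1}^*(u-Z_{k+1})^{-1}e_{k+1}=Q^k\chi_k(Q^{-1}u).\label{cramer}
\end{gather}
\end{lemma}

For $\mu\in\Delta^\Z$ define the shifted pattern $s=s(\mu)$ by
$$
s^k_i=Q^{i-1}\mu^k_i\quad\text{if }\mu^k_i\geq0,\qquad s^k_i=Q^{k-i}\mu^k_i\quad\text{if }\mu^k_i\leq0 .
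$$
The {\it quantum flag manifold} $A_\lambda$ is the enveloping $C^*$-algebra of $\A_N$ modulo the relations $\chi_N(u)=\prod_i(u-s^N_i)$. It exists because the Cayley--Hamilton identity bounds $Z$.

We need the following result on the ``big cell'' representations of \cite[Section 4]{DCM}, which is also summarized in \cite[Section 2]{Moore}.

\begin{theorem}[De Commer--Moore]\label{bigcell}
Let $x_1,\ldots,x_N$ be an ordering of the $s^N_i$ in which those of equal sign appear by decreasing modulus. There is an irreducible representation of $A_\lambda$ with the following properties. It is spanned by finite dimensional joint eigenspaces of $\chi_1(0),\ldots,\chi_N(0)$ with nonzero eigenvalues, and it contains a highest weight vector on which $\chi_k(u)=\prod_{j\leq k}(u-x_j)$ for all $k$. Every irreducible representation of $A_\lambda$ is weakly contained in one of these, so their direct sum is faithful.
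\end{theorem}

\subsection{The generators in the Gelfand--Tsetlin basis}

Let $\Y\subset\Delta^\Z$ be the set of patterns without zeros. Its points are isolated. It is dense, since all zeros of a pattern can be replaced by one small element of $\Gamma$. The signs of the entries divide $\Y$ into classes. Each class has a top pattern, of maximal moduli, whose rows consist of an initial and a final segment of $\lambda$. The shifted top patterns are exactly the roots on the highest weight vectors of Theorem \ref{bigcell}.

For a set $\bi$ of entries in the rows $k<N$, let $\mu^\bi$ be the array obtained by {\it moving} these entries, that is, by multiplying them by $Q$. An interlacing inequality between nonzero entries of equal sign compares their moduli. When it is an equality, we say that the entry required to have the larger modulus {\it rests on} the other. Thus $\mu^\bi$ is a pattern exactly when no entry of $\bi$ rests on an entry outside $\bi$. We record three properties.

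\begin{itemize}
\item[(P1)] The nonzero entries of $s^k$ are distinct, and $s^{k+1}$ interlaces both $s^k$ and $Qs^k$. A nonzero entry $(k,i)$ rests on $(k+1,j)$ exactly when $Qs^k_i=s^{k+1}_j$, and on $(k-1,j)$ exactly when $s^k_i=s^{k-1}_j$.
\item[(P2)] If $Qs^k_i=s^k_j\neq0$ and $k<N$, each of the rows $k\pm1$ has an entry on which $(k,i)$ rests and which rests on $(k,j)$.
\item[(P3)] The patterns in $\Delta^\Z$ with given signs and zeros are closed under the entrywise maximum of moduli. If two of them satisfy $|\mu|\geq|\nu|$, then $\nu$ is reached from $\mu$ through patterns by moving one nonzero entry at a time.
\end{itemize}
The first two follow from the definition of $s$. For the last assertion of (P3), move an entry where $\mu$ and $\nu$ differ and which is minimal, among such entries, for the order given by the inequalities between moduli.

A {\it path} from row $a$ to row $k<N$ is a set $\bi=\{(a,i_a),\ldots,(k,i_k)\}$ with one entry in each of the rows $a,\ldots,k$. With $x_\ell=Qs^\ell_{i_\ell}$ put
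\begin{equation}\label{rho}
\rho_\bi(\mu)=\prod_{\ell=a}^k\left|\frac{\prod'_j(x_\ell-s^{\ell+1}_j)\ \prod'_j(x_\ell-Qs^{\ell-1}_j)}{\prod'_j(x_\ell-s^\ell_j)(x_\ell-Qs^\ell_j)}\right|,\qquad \varepsilon_\bi=(-1)^{\#\{\ell\,|\,i_{\ell+1}>i_\ell\}},
\end{equation}
where the primes omit the entries belonging to $\bi$. For $\mu\in\Y$ let $\theta_\bi(\mu)=\varepsilon_\bi\sqrt{\rho_\bi(\mu)}$ if $\mu^\bi\in\Y$, and $\theta_\bi(\mu)=0$ otherwise.

\begin{proposition}\label{gt}
The algebra $A_\lambda$ acts faithfully on $\ell^2(\Y)$ by
\begin{gather*}
\chi_k(u)|\mu\rangle=\prod_i(u-s^k_i)|\mu\rangle,\qquad Z_{kk}|\mu\rangle=\Big(\sum_is^k_i-Q\sum_is^{k-1}_i\Big)|\mu\rangle,\\
Z_{a,k+1}|\mu\rangle=\sum_\bi\theta_\bi(\mu)\,|\mu^\bi\rangle\qquad(a\leq k),
\end{gather*}
where the sum runs over the paths from row $a$ to row $k$.
\end{proposition}
\begin{proof}
Let $\Hs$ be one of the representations of Theorem \ref{bigcell}. It is the sum of the joint eigenspaces $\Hs_s$ of the $\chi_k$, labelled by the arrays $s$ of their roots. These roots are nonzero. We identify $\Hs$ with $\ell^2$ of the corresponding class in $\Y$. The formula for $Z_{kk}$ is then the subleading term of (\ref{cramer}).

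\smallskip
{\it Step 1: decomposition.} Let $P_k(x)$ be the projection of $\C^k\otimes\Hs$ onto the $x$-eigenspace of $Z_k$. Suppose that $\delta_k(\chi_k)$ acts on a vector with the nonzero roots $s^k$. Substituting $u=Q^{-1}Z_k$ in (\ref{shift}) shows that this vector is a sum of eigenvectors of $Z_k$ with eigenvalues in $Qs^k\cup\{0\}$. Zero does not occur, because on $\ker Z_k$ we have $\delta_k(\chi_k(0))=\chi_k(0)=0$.

For a sequence $\bx=(x_a,\ldots,x_k)$ of nonzero real numbers put
$$
c(\bx)=e_a^*P_a(x_a)\cdots P_k(x_k),\qquad T(\bx)=c(\bx)w_k .
$$
For a sequence of length one we write $T_k(x)$. By (\ref{block1}) and the preceding remark, applied successively to the rows $k,\ldots,a$, we have on $\Hs_s$
\begin{equation}\label{decomposition}
Z_{a,k+1}=\sum_{x_\ell\in Qs^\ell}T(x_a,\ldots,x_k).
\end{equation}
Only finitely many eigenvalues occur on a given $\Hs_s$. So in the computations below each $P_\ell(x_\ell)$ may be replaced by a polynomial in $Z_\ell$.

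\smallskip
{\it Step 2: single moves.} Let $x=Qs^k_i$, and let $\tilde s$ be $s$ with $s^k_i$ replaced by $x$. Let $E$ be the subspace of the range of $P_k(x)$ on which $\delta_k(\chi_\ell)$, for $\ell\leq k$, and $1\otimes\chi_\ell$, for $\ell>k$, have the roots $s^\ell$. By (\ref{block1}) and (\ref{shift}) we have maps
$$
P_k(x)w_k:\Hs_s\to E,\qquad P_k(x)e_k:\Hs_{\tilde s}\to E,
$$
whose adjoints map $E$ back into $\Hs_s$ and $\Hs_{\tilde s}$. The operator $T_k(x):\Hs_s\to\Hs_{\tilde s}$ is the first map followed by the adjoint of the second.

The inverse of $e_{k+1}^*(u-Z_{k+1})^{-1}e_{k+1}$ is $u-Z_{k+1,k+1}-w_k^*(u-Z_k)^{-1}w_k$. So by (\ref{cramer}) the two maps multiply squared norms by
\begin{equation}\label{residues}
-\Res_{u=x}\frac{\prod_j(u-s^{k+1}_j)}{\prod_j(u-Qs^k_j)}\qquad\text{and}\qquad\Res_{u=x}\frac{\prod_j(u-Qs^{k-1}_j)}{\prod_j(u-\tilde s^k_j)} .
\end{equation}

Suppose that exactly one of $s,\tilde s$ comes from $\Y$. By (P1), $x\in s^{k+1}$ or $x\in Qs^{k-1}$. If both denominators in (\ref{residues}) have simple roots, one of the residues vanishes. If one denominator has a double root, the other has simple roots, and both numerators vanish at $x$ by (P2). In every case $T_k(x):\Hs_s\to\Hs_{\tilde s}$ is zero.

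Suppose that both come from $\Y$. Then $x\notin s^{k+1}\cup Qs^{k-1}$, and both residues are nonzero. Both maps are also onto. Indeed, if $0\neq\psi\in E$ and $w_k^*\psi=0$, then $(\psi,0)$ is an $x$-eigenvector of $Z_{k+1}$, and the Cayley--Hamilton identity gives $x\in s^{k+1}$. If $e_k^*\psi=0$, then $\psi$ is an $x$-eigenvector of $Z_{k-1}$, and Step 1 gives $x\in Qs^{k-1}$. Hence $T_k(x)$ is $\sqrt{\rho_{\{(k,i)\}}}$ times a unitary $\Hs_s\to\Hs_{\tilde s}$.

\smallskip
{\it Step 3: exchange relations.} Let $\bx$ end in row $k$ with $x_k=x$. Write $P_{k+1}(y)w_{k+1}=(\psi',\psi'')$, where $\psi''$ is the last component. Then $\psi''=T_{k+1}(y)$ and $c(\bx)\psi'=T(\bx,y)$, and the eigenvalue equation gives $w_k\psi''=(y-Z_k)\psi'$. Moreover (\ref{block1}) and (\ref{block2}) give
$$
T_{k+1}(y)T(\bx)=e_{k+1}^*\,\delta_{k+1}(T(\bx))\,P_{k+1}(y)w_{k+1}=c(\bx)(\kappa Z_k\psi'+q^{-1}w_k\psi'').
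$$
Since $c(\bx)Z_k=x\,c(\bx)$, we obtain
\begin{equation}\label{adjacent}
T(\bx)T_{k+1}(y)=(y-x)\,T(\bx,y),\qquad T_{k+1}(y)T(\bx)=q^{-1}(y-Qx)\,T(\bx,y).
\end{equation}

For two moves in one row, let $x\neq y$, and let $\Pi$ be the joint spectral projection of $(X_1,X_2)$ for the set $\{(x,y),(y,x)\}$. It commutes with $R$. Insert $\Pi\,(RX_1-X_2R+\kappa X_2)=0$ between $(e_k\otimes e_k)^*$ and $(1\otimes w_k)w_k$, on both of which $R=q^{-1}$. Using $X_2(1\otimes w_k)=(1\otimes w_k)Z_k$ we get
\begin{equation}\label{samerow}
(x-Qy)\,T_k(x)T_k(y)=(Qx-y)\,T_k(y)T_k(x).
\end{equation}
Finally $T_k(x)$ commutes with $\A_{k-1}$ by (\ref{block1}), so moves in rows at distance at least two commute.

\smallskip
{\it Step 4: the basis.} Consider two single moves forming a square with all four vertices in $\Y$. No point of $\Gamma$ lies strictly between $x$ and $Qx$. So by (P1) and (P2) the two coefficients in (\ref{adjacent}), or in (\ref{samerow}), are nonzero and have the sign of $\pm(y-x)$, the same for both. Hence the unitaries of Step 2 commute around the square.

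Define $|\mu\rangle$ by transporting a unit highest weight vector with these unitaries along a chain of moves from the top pattern. By (P3) such a chain exists, and two predecessors of a pattern have a common predecessor. So by induction $|\mu\rangle$ does not depend on the chain.

By Step 2 the closed span of the $|\mu\rangle$ reduces every $T_k(x)$. The two coefficients in (\ref{adjacent}) never vanish together, so it reduces every $T(\bx)$. By (\ref{decomposition}) it reduces $A_\lambda$, and therefore it equals $\Hs$.

\smallskip
{\it Step 5: the coefficients.} It remains to show that $T(\bx)|\mu\rangle=\theta_\bi(\mu)|\mu^\bi\rangle$ for the path $\bi$ corresponding to $\bx$. By (\ref{adjacent}) the left side lies in the eigenspace labelled by the moved array, which is zero unless $\mu^\bi\in\Y$. For the other paths we use induction on the length.

Let $\bi'=\bi\cup\{(k+1,i)\}$ with $\mu^{\bi'}\in\Y$, and put $y=Qs^{k+1}_i$. At most one of $(k,i_k)$ and $(k+1,i)$ rests on the other, so at least one of $(k+1,i)$ and $\bi$ can be moved alone.

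In the first case $y\neq x$, and we use the first relation in (\ref{adjacent}). The product of the two values of $\rho$ that appear is $(y-x)^2\rho_{\bi'}(\mu)$. In the second case $y\neq Qx$, and we use the second relation. The product is then $Q^{-1}(y-Qx)^2\rho_{\bi'}(\mu)$. By (P1) the factor $y-x$ or $y-Qx$ that we divide by is positive if $i\leq i_k$ and negative otherwise. This gives $\theta_{\bi'}(\mu)$.
\end{proof}

\section{Quantum flag manifolds as groupoid $C^*$-algebras}

\subsection{The general case}

The coefficients of the $\chi_k$ act on $\ell^2(\Y)$ by continuous functions that separate the points of $\Delta^\Z$. Since $\Y$ is dense, they generate a copy of $C(\Delta^\Z)$ inside $A_\lambda$. The space of units of $\G_F^{bs}$ is the open subset $\Delta^{bs}=\Delta^\Z\cap\Delta^\circ$. Let $I_\lambda$ be the closed ideal of $A_\lambda$ generated by $C_0(\Delta^{bs})$.

For a path $\bi$ let ${\cal B}_\bi\subset\G_F^{bs}$ be the open bisection on which $h$ equals $-\hbar$ on $\bi$ and $0$ elsewhere. Its arrows have $r=\mu$ and $l=\mu^\bi$.

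\begin{lemma}\label{continuity}
The function $\theta_\bi$ extends continuously to $\Delta^{bs}$, and the extension is nonzero exactly on $r({\cal B}_\bi)$.
\end{lemma}
\begin{proof}
Fix $\mu\in\Delta^{bs}$. Its nonzero entries are constant on a neighbourhood. If a nonzero entry of $\bi$ rests on an entry outside $\bi$, then $\theta_\bi=0$ near $\mu$ and $\mu\notin r({\cal B}_\bi)$.

Otherwise the denominators in (\ref{rho}) do not vanish at $\mu$, by (P2) and because no row has two zeros. So $\rho_\bi$ is continuous near $\mu$. At a nearby $\nu\in\Y$ its numerator vanishes exactly when $\nu^\bi\notin\Y$, by (P1). Hence $\theta_\bi=\varepsilon_\bi\sqrt{\rho_\bi}$ at all such points. At $\mu$ the numerator vanishes exactly when there are zeros in adjacent rows of which only one belongs to $\bi$. This is precisely the failure of the constraint defining $\G_F$.
\end{proof}

\begin{theorem}\label{main}
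Let $\lambda$ have signature $(p,m)$, with all $\lambda_i\in\Gamma$.
\begin{itemize}
\item[$i$)] There is an isomorphism $C^*(\G_F^{bs})\simeq I_\lambda$ which is the identity on $C_0(\Delta^{bs})$. The ideal $I_\lambda$ is essential.
\item[$ii$)] If $\min(p,m)=1$, then $A_\lambda\simeq C^*(\G_F^{bs})$.
\item[$iii$)] If $\min(p,m)\geq2$, then $I_\lambda\neq A_\lambda$, and there is no conditional expectation of $A_\lambda$ onto $C(\Delta^\Z)$. So the inclusion $C(\Delta^\Z)\subset A_\lambda$ is not isomorphic to $C(\T_0)\subset C^*(\T)$ for any Hausdorff \'etale groupoid $\T$, twisted or not.
\end{itemize}
\end{theorem}
\begin{proof}
$i$) We represent both algebras faithfully on $\ell^2(\Y)$, by (\ref{regular}) and Proposition \ref{gt}. Let $f\in C_c(\Delta^{bs})$. By Lemma \ref{continuity}, $Z_{a,k+1}f$ is a finite sum of elements of the spaces $C_0({\cal B}_\bi)$, so it lies in $C^*(\G_F^{bs})$. A move does not change the position of the zeros, so $fZ_{a,k+1}=fZ_{a,k+1}g$ for some $g\in C_c(\Delta^{bs})$. Since $C_c(\Delta^{bs})$ contains an approximate unit of $C^*(\G_F^{bs})$, the algebra $A_\lambda$ acts on it by multipliers. Therefore $I_\lambda\subset C^*(\G_F^{bs})$.

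Conversely, consider the arrows that lie in a compact open bisection whose characteristic function belongs to $I_\lambda$. They form a subgroupoid containing the units, and it suffices to show that it is all of $\G_F^{bs}$.

Let $\mu\in r({\cal B}_\bi)$. If $\bi'\neq\bi$ is another path between the same rows, then $\mu^{\bi'}\neq\mu^\bi$, because no row has two zeros. So for a small compact open neighbourhood $O\subset r({\cal B}_\bi)$ of $\mu$, the element
$$
1_{O^\bi}\,Z_{a,k+1}\,\theta_\bi^{-1}1_O\in I_\lambda
$$
is the characteristic function of ${\cal B}_\bi\cap r^{-1}(O)$. Thus our subgroupoid contains every ${\cal B}_\bi$.

These bisections generate $\G_F^{bs}$. By (P3), two units in one orbit are joined by single moves of nonzero entries and their inverses. The isotropy group of $\mu$ is generated by the moves of the maximal strings of zeros in consecutive rows, and each such string is a path. So $I_\lambda=C^*(\G_F^{bs})$. This ideal acts non degenerately in a faithful representation of $A_\lambda$, so it is essential.

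$ii$) Here $\Delta^{bs}=\Delta^\Z$, so $1\in I_\lambda$.

$iii$) Fix nonzero rows $\mu^4,\ldots,\mu^N$ with $\mu^4=(\lambda_1,\lambda_2,\lambda_{N-1},\lambda_N)$. For small $x>y>0$ in $\Gamma$ complete them by
$$
\mu^3=(\lambda_1,y,\lambda_N),\qquad\mu^2=(x,y),\qquad\mu^1\in\{x,y\}.
$$
Let $x\to0$ and $y/x\to0$. Both choices of $\mu^1$ converge to the same pattern, which is not in $\Delta^\circ$. So $\Delta^{bs}$ is not compact and $I_\lambda$ has no unit.

A conditional expectation $\cal E$ onto $C(\Delta^\Z)$ is a bimodule map, so ${\cal E}(f)(\mu)=\langle\mu|f|\mu\rangle$ at the isolated points $\mu\in\Y$. By (\ref{rho}) the two paths from row 1 to row 2 give
$$
\langle\mu|Z_{13}^*Z_{13}|\mu\rangle=\frac{\mu^1-y}{x-Qy}\,\big|(Qx-\lambda_1)(Qx-\lambda_N)\big|+O(y/x).
$$
This tends to $|\lambda_1\lambda_N|$ if $\mu^1=x$, and to $0$ if $\mu^1=y$. So ${\cal E}(Z_{13}^*Z_{13})$ would be discontinuous.
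\end{proof}

\subsection{The non standard projective spaces and Grassmannians}

Let $\lambda$ consist of $t$ taken $p$ times and $t-1$ taken $m$ times, with $p\leq m$ and $0<t<1$. Let $K$ be the numerical matrix whose only possibly nonzero entries are
\begin{gather*}
K_{ii}=t-1\quad(p<i\leq m),\qquad K_{ii}=2t-1\quad(i>m),\\
K_{i,N+1-i}=K_{N+1-i,i}=\sqrt{t(1-t)}\quad(i\leq p).
\end{gather*}
It solves the reflection equation \cite{NDS,Mud}. If $U$ is the fundamental matrix of $SU_q(N)$, the entries of $U^*KU$ generate the non standard quantum Grassmannian of \cite{NDS}. For $p=1$ and $N=n+1$ we have
$$
(U^*KU)_{ij}={\sf x}_i^*{\sf x}_j-(1-t)\delta_{ij},\qquad{\sf x}_j=\sqrt{1-t}\,U_{1j}+\sqrt t\,U_{Nj},
$$
so this is the algebra of $\C P_{n,q,t}$ \cite{DN,Sheu}. The parameters used in \cite{Sheu} are $q^{-1}$ and $c=(1-t)/t$.

\begin{lemma}\label{embedding}
The map $Z\mapsto U^*KU$ defines an injective homomorphism $\Phi:A_\lambda\to C(SU_q(N))$. Hence $A_\lambda$ is both the enveloping $C^*$-algebra of the quantum Grassmannian and its closure in $C(SU_q(N))$.
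\end{lemma}
\begin{proof}
The inverse of $e_k^*(u-K_k)^{-1}e_k$ is $u$ for $k\leq p$, it is $u+1-t$ for $p<k\leq m$, and it is $(u-t)(u+1-t)/u$ for $k>m$. By (\ref{cramer}) the roots of $\chi_N$ at $K$ are $tQ^j$, $0\leq j<p$, and $(t-1)Q^j$, $0\leq j<m$. These are the $s^N_i$. So $K$ is a character of $A_\lambda$, and $\Phi$ is the coaction followed by this character.

Since $SU_q(N)$ is coamenable, the coaction is injective and the Haar state is faithful. Averaging is therefore a faithful expectation onto the invariants of $A_\lambda$, which are the scalars. Applying the character shows that this faithful state is the Haar state composed with $\Phi$. So $\Phi$ is injective. It factors through a surjection onto the enveloping $C^*$-algebra, which gives the last assertion.
\end{proof}

For $p\geq2$, parts $i$) and $iii$) of Theorem \ref{main} therefore apply to the quantum Grassmannians.

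For $p=1$ the only free entries are $\mu^k_1=c_k-1+t$, and $\G_F$ is the groupoid of leaves of \cite[Section 6]{BCQT}. The BS values of $c_k-1+t$ are given there as $0$ and $\pm Q^j$. Ours carry in addition the constants $t$ and $1-t$, which come from the fixed points in (\ref{holonomy}). Rescaling the two half lines identifies the two groupoids, and shows that neither depends on $q$ or $t$.

The Poisson submanifold $P_k(t)=\{c_k=1-t\}$ is the image of $S(U(k)\times U(N-k))$ in $\C P_n$. Accordingly we define $C(P_{k,q}(t))$ as the image of $C(\C P_{n,q,t})$ in the $C^*$-algebra of the quantum subgroup $S(U_q(k)\times U_q(N-k))$.

\begin{corollary}\label{conjecture}
For all $n\geq1$, $q,t\in(0,1)$ and $1\leq k\leq n$,
$$
C(\C P_{n,q,t})\simeq C^*(\G_F^{bs}),\qquad C(P_{k,q}(t))\simeq C^*\big(\G_F^{bs}|_{c_k=1-t}\big),
$$
compatibly with the restriction maps. These algebras do not depend on $q$ or $t$.
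\end{corollary}
\begin{proof}
The first isomorphism follows from Theorem \ref{main} and Lemma \ref{embedding}.

Let $\Phi_k:A_\lambda\to C(P_{k,q}(t))$ be the restriction. It is equivariant for the maximal torus. The torus acts on $C^*(\G_F^{bs})$ through the cocycles $\eta_j=h^j_1$, so its fixed point algebra is $C(\Delta^\Z)$. Hence $\ker\Phi_k$ is generated by its intersection with $C(\Delta^\Z)$, and the image is $C^*(\G_F^{bs}|_C)$ for a closed invariant set $C$.

By $U_q(k)$-invariance, $\Phi_k(\chi_k(0))$ is the value of $\chi_k(0)$ at $K$, which is zero. So $C\subset\{\mu^k_1=0\}$. By Proposition \ref{gt} we have ${\sf x}_j^*{\sf x}_j=s^j_1-Qs^{j-1}_1$, with the convention $Qs^0_1=t-1$. On $C$ this gives
$$
-Q\,s^{k-1}_1s^{k+1}_1=\Phi_k({\sf x}_k^*{\sf x}_k\,{\sf x}_{k+1}^*{\sf x}_{k+1})=t(1-t)\,U_{1k}^*U_{1k}\,U_{N,k+1}^*U_{N,k+1},
$$
which is a nonzero element. Since $\mu^1_1\leq\ldots\leq\mu^n_1$, the set $C$ contains a pattern whose only zero is $\mu^k_1$. The orbit of this pattern is dense in $\{\mu^k_1=0\}$, so $C=\{\mu^k_1=0\}$.
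\end{proof}

\section{Hermitian symmetric spaces of higher rank}

Let $M=G\varrho\subset\mathfrak g$ be an irreducible compact hermitian symmetric space, realized as an adjoint orbit with Kirillov form $\omega$. Here $\varrho\in\mathfrak t$ takes the value $0$ on the compact roots and $i$ on the positive non compact ones, and $\mathfrak g=\mathfrak k\oplus\mm$. Let $\rr\in\Lambda^2\mathfrak g$ be the sum of the unit bivectors of the planes of the positive roots. The pencil of \cite{KRR} is, up to a constant factor and after translating from $g\varrho$ to $\varrho$,
\begin{equation}\label{pencil}
\pi_t(g\varrho)=\big((1-2t)\,\rr-\Ad_g^{-1}\rr\big)_\mm,
\end{equation}
where the subscript denotes the component in $\Lambda^2\mm$.

Let $J_t=\pi_t\circ\omega$ be the recursion operator. By the {\it bihamiltonian model} we mean the family formed by $l^*\Tr J_t^k$, $r^*\Tr J_t^k$ and the cocycles $h_H$ that integrate the fundamental vector fields of $H\in\mathfrak t$. For $\C P_n$ the eigenvalues of $J_t$ are the $c_k-1+t$ \cite{BCQT}, so its level sets are those of $F$ and are isotropic.

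\begin{proposition}\label{hermitian}
If $M$ is not a projective space and $0<t<1$, some level set of the bihamiltonian model contains a submanifold of dimension greater than $\dim M$. In particular it is not isotropic.
\end{proposition}
\begin{proof}
We use Harish-Chandra's cascade. Let $\Psi_1$ be the root system and $\gamma_j$ the highest root of $\Psi_j$. Among the roots of $\Psi_j$ orthogonal to $\gamma_j$, let $\Psi_{j+1}$ be the irreducible component containing the non compact simple root, if there is one. Each $\Psi_j$ is spanned by simple roots. The $\gamma_j$ are long, non compact and strongly orthogonal, and there are at least two of them because $M$ is not a projective space. Let $H_j$ be the coroot of $\gamma_j$, and $\mathfrak s_j\simeq\mathfrak{su}(2)$ its subalgebra.

We first find a zero of $\pi_t$. Write $\rr=\sum_j\rr_j+\rr'$, where $\rr_j$ collects the roots of $\Psi_j$ not orthogonal to $\gamma_j$. The roots in $\rr'$ are compact and strongly orthogonal to all $\gamma_j$, so $\rr'$ is invariant under all $\mathfrak s_j$ and $\rr'_\mm=0$. The term $\rr_j$ is invariant under $\mathfrak s_i$ for $i<j$ by strong orthogonality. It is invariant for $i>j$ because its roots span a nilradical whose Levi factor contains $\mathfrak s_i$.

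Regarded as a skew endomorphism, $\rr_j$ is a combination of the restrictions of $\ad(iH_j)$ to $\mathfrak s_j$ and to the spin $\frac12$ part of the subalgebra of $\Psi_j$. Let $g_j\in\exp\mathfrak s_j$ turn $iH_j$ through the angle $\vartheta$ with $\cos\vartheta=1-2t$, and put $g=\prod g_j$. Then $\Ad_g^{-1}\rr_j-\cos\vartheta\,\rr_j$ is the same combination of restrictions of $\ad Y$, for some $Y\in\mm$. It exchanges $\mathfrak k$ and $\mm$, so it has no component in $\Lambda^2\mm$. By (\ref{pencil}), $\pi_t$ vanishes at
$$
x_0=g\varrho=\varrho-t\sum_jiH_j+\sum_jY_j ,
$$
where $Y_j\neq0$ lies in the plane of $\gamma_j$. In particular $(M,\pi_t)$ is integrable \cite{BCST}.

Let $\alpha$ be a simple root outside $\Psi_2$ and adjacent to it. It is compact, with $\alpha(H_1)=1$ and $\alpha(H_2)=-1$. For $j>2$ we have $\alpha(H_j)=0$, since otherwise $\alpha+\gamma_2+\gamma_j$ would be a root with value $2i$ on $\varrho$. Let $\Sigma$ be the orbit of $x_0$ under the Poisson subgroup with Lie algebra $\mathfrak l=\mathfrak t+\mathfrak{su}(2)_\alpha$. It is a closed Poisson submanifold, because $\pi_t(x_0)=0$. It is isotropic for $\omega$, because the projection of $x_0$ to $\mathfrak l$ is central.

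Along $\Sigma$ the image of $J_t$ lies in $T\Sigma$. Also $\omega$ maps $T\Sigma$ into the conormal bundle, on which $\pi_t$ vanishes. So $J_t^2=0$ along $\Sigma$, and all the traces vanish on $l^{-1}(\Sigma)=r^{-1}(\Sigma)$. This submanifold has dimension $\dim M+\dim\Sigma$.

The torus is not transitive on $\Sigma$: some element of $[\mathfrak l,x_0]$ has a component in the plane of $\gamma_1-\alpha$, while $[\mathfrak t,x_0]$ lies in the planes of the $\gamma_j$. So the quotient torus that acts effectively on $\Sigma$ has dimension less than $\dim\Sigma$. If $H$ acts trivially on $\Sigma$, then $h_H=0$ on $l^{-1}(\Sigma)$. Hence the cocycles have rank less than $\dim\Sigma$ on $l^{-1}(\Sigma)$. Near a point of maximal rank their level set is a submanifold of dimension greater than $\dim M$.
\end{proof}

\section{Conclusions}

\noindent{\it Higher rank.} For $p,m\geq2$, Proposition \ref{gt} still presents $A_\lambda$ as an algebra of explicit multipliers of $C^*(\G_F^{bs})$. The obstructions in Proposition \ref{nonisotropic}, Theorem \ref{main} and Proposition \ref{hermitian} concern the Gelfand--Tsetlin and bihamiltonian models. They do not exclude a groupoid model of the whole algebra built from other hamiltonians.

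\smallskip
\noindent{\it The prequantization cocycle.} As in \cite{BCQT}, we have used the untwisted convolution. Theorem \ref{main} shows that the quantum algebra needs no twist, even though the isotropy groups can have rank greater than one when $p,m\geq2$. We have not examined whether the prequantization cocycle descends to $\G_F^{bs}$.

\appendix
\section{Proof of Lemma \ref{chi}}

Put $W_j=R_1\cdots R_j$. In $(\C^k)^{\otimes(k+1)}$ we have
$$
W_k(v\otimes\epsilon_k)=q^{-1}\epsilon_k\otimes v,\qquad W_k^*(\epsilon_k\otimes v)=q^{-1}v\otimes\epsilon_k .
$$
These are clear for $v=e_1$ and $v=e_k$ respectively, and they follow for all $v$ by $U_q(\mathfrak{sl}_k)$-equivariance. Since $X_{k+1}=W_k^*X_1W_k$, we get $X_{k+1}(1\otimes\epsilon_k)=Q^{-1}(1\otimes\epsilon_k)Z_k$. As $X_{k+1}$ commutes with $X_1,\ldots,X_k$, the polynomial $\chi_k$ is central.

The product $\Pi=\prod_{j\leq k+1}(u-X_j)$ satisfies
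\begin{align*}
\Pi\,(1\otimes\epsilon_k)&=(1\otimes\epsilon_k)\,\chi_k(u)(u-Q^{-1}Z_k),\\
\Pi\,(\epsilon_k\otimes1)&=(\epsilon_k\otimes1)\,\delta_k(\chi_k(u))(u-Z_k),
\end{align*}
the second because $X_2,\ldots,X_{k+1}$ arise from $X_1,\ldots,X_k$ by applying $\delta_k$. Since $\Pi$ commutes with $W_k$, this proves (\ref{shift}).

For (\ref{cramer}) we work in $(\C^{k+1})^{\otimes(k+1)}$ and write $e=e_{k+1}$. Let $\psi_j$ be $\epsilon_k$ with $e$ inserted at place $j+1$ from the right. Then $W_j^*\psi_0=\psi_j$ and $\epsilon_{k+1}=c\sum_{j=0}^k(-q)^j\psi_j$ with $c\neq0$. By the definition of $\chi_{k+1}$,
$$
c\,e^*(u-Z_{k+1})^{-1}e\ \chi_{k+1}(u)=\psi_0^*\,(u-X_2)\cdots(u-X_{k+1})\,\epsilon_{k+1}.
$$

A squarefree monomial in the $X$'s that contains $X_{i+1}$ but not $X_i$ equals $R_iX'R_i$, where $X'$ has $X_i$ in place of $X_{i+1}$. Since $R_2,\ldots,R_k$ act by $-q$ on $\psi_0$ and $\epsilon_{k+1}$, the coefficient of $(-1)^ju^{k-j}$ on the right is
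$$
\binom kj_{\!Q}\psi_0^*X_2\cdots X_{j+1}\epsilon_{k+1}=\binom kj_{\!Q}\psi_0^*W_jX_1\cdots X_jW_j^*\epsilon_{k+1}=c\,Q^j\binom kj_{\!Q}\psi_j^*X_1\cdots X_j\psi_j .
$$
In the last step we used $W_j^*\epsilon_{k+1}=(-q)^j\epsilon_{k+1}$ and the fact that $X_1\cdots X_j$ does not act on place $j+1$.

By (\ref{block1}) and induction on $j$, the compression of $X_1\cdots X_j$ to $(\C^k)^{\otimes j}$ is the same product formed with $Z_k$. The same rearrangement of monomials shows that $\binom kj_{\!Q}\epsilon_k^*X_1\cdots X_j\epsilon_k$ is the coefficient of $(-1)^ju^{k-j}$ in $\chi_k(u)$. So the right side equals $c\,Q^k\chi_k(Q^{-1}u)$. \qed

\end{document}
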